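\documentclass[a4paper]{amsart}
\title[A short proof of the BG type inequality on product threefolds]{A short proof of the Bogomolov-Gieseker type inequality on product threefolds of projective spaces and Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{abstract}
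We give a short proof of Koseki's theorem that the original
Bogomolov-Gieseker type inequality of Bayer, Macr\`i and Toda holds on
$\mathbb{P}^1 \times S$, $\mathbb{P}^2 \times C$ and
$\mathbb{P}^1 \times \mathbb{P}^1 \times C$,
for an Abelian surface $S$ and an elliptic curve $C$.
The toric Frobenius morphism is replaced by an explicit convex combination
of at most four line bundles, and one argument covers all real parameters.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
Stability conditions on triangulated categories go back to
Bridgeland \cite{bri07}. In order to construct them on a smooth projective
threefold, Bayer, Macr\`i and Toda \cite{bmt14} conjectured a
Bogomolov-Gieseker (BG) type inequality, which bounds the third Chern
character of a tilt-semistable object. In its original form the inequality
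is true, for example, on $\mathbb{P}^3$ (cf.\ \cite{mac14}), on Abelian
threefolds (cf.\ \cite{mp16}, \cite{bms16}), on Fano threefolds of Picard
rank one (cf.\ \cite{li19}) and on certain toric threefolds
(cf.\ \cite{bmsz17}). It is false on the blow-up of $\mathbb{P}^3$ at a
point (cf.\ \cite{sch17}).

Stability conditions have since been constructed by other means
(cf.\ \cite{liu21}, \cite{li26}), and recent preprints establish variants
of the inequality on all threefolds
(cf.\ \cite{cf26}, \cite{llpz26}, \cite{oai26}, \cite{rek26}).
These variants carry a correction term or assume that the volume is large.
So they do not contain the following result of Koseki, of which this paper
gives a simpler proof.

\begin{thm}[\cite{kos18}]
\label{intro thm}
Let $S$ be an Abelian surface and $C$ an elliptic curve.
The original BG type inequality is true on
$\mathbb{P}^1 \times S$, $\mathbb{P}^2 \times C$ and
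$\mathbb{P}^1 \times \mathbb{P}^1 \times C$, for every polarization.
\end{thm}

The precise form is Theorem \ref{main thm}.
By \cite[Corollary 5.2.4]{bmt14}, it follows that the double-tilting
construction produces Bridgeland stability conditions on these threefolds.

\subsection{Strategy of the proof of the main theorem}
Write $X=Y \times Z$, where $Z$ is the Abelian factor, and split the
polarization accordingly as $H=h+f$. A standard wall-crossing argument
reduces the problem to the inequality $\ch_3^b(E) \leq 0$, for objects $E$
which are tilt-semistable of slope zero arbitrarily near a boundary point
$(\alpha, \beta)=(0, b)$.

From there, the proof in \cite{kos18}, like its extension in \cite{kos20},
pulls $E$ back by the product of a toric Frobenius morphism and a
multiplication map. It uses Thomsen's splitting theorem \cite{tho00} and
three further results of \cite{bms16}: the tilt-stability of line bundles,
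the preservation of tilt-stability under \'etale pull back, and the
estimates of Ext groups in Section 7 of that paper, which rest on bounds for
sections of semistable sheaves. Integral, rational and irrational $b$ are
treated separately, the last by Dirichlet approximation.

We quote none of these results, and we keep $E$ fixed. The proof has two steps.
\begin{enumerate}
\item If $L$ is a line bundle on $Y$ such that $L-bh$ is ample and
$L+K_Y-bh$ is anti-ample, then
\[
\int_X \ch(E)\, e^{-L-bf} \td(Y) \leq 0.
\]
This is Riemann-Roch for $\chi(L \boxtimes V, E)$, where $V$ is a
semihomogeneous bundle on $Z$ with slope close to $bf$. The only estimate
needed is for line bundles on a fixed curve.
\item The class $e^{-bh}$ is a convex combination of the classes
$e^{-L}\td(Y)$, with $L$ as in (1). Hence $\ch_3^b(E)$ is an average of
non-positive numbers.
\end{enumerate}
The weights in (2) are allowed to be real, so the arithmetic nature of $b$
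plays no role.

Several ingredients come from earlier work. The reduction to the boundary is
due to Macr\`i \cite{mac14} and Bayer, Macr\`i and Stellari \cite{bms16};
we include its proof. Using multiplication maps together with restriction
to a divisor is also an idea of \cite{bms16}, and our Lemma \ref{approx} is
an easy case of the continuity of cohomological rank functions
(cf.\ \cite{jp20}). Euler characteristics against a few line bundles were
used on Fano threefolds in \cite{li19} and \cite{bmsz17}. For a relative
version of tilt-stability on $\mathbb{P}^2$-bundles over curves, Sun
\cite{sun22} adds two inequalities in a way that corresponds to the case
$t=0$ of (\ref{p2}) below. Deducing semistability from translation
invariance is an argument of Mukai \cite{muk78} (see \cite{flz22} for
Bridgeland stability), and covers of $\mathbb{P}^n$ by Abelian varieties
are central in \cite{li26}. Our contribution is the division of the problem
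into (1) and (2), with Lemma \ref{weights} in place of the toric Frobenius
morphism.

\subsection{Plan of the paper}
Section \ref{prel} contains the definitions, the statement of the main
theorem and the reduction to the boundary. Section \ref{prep} proves three
independent lemmas, and Section \ref{pf} combines them.

\begin{NaC}
All varieties are smooth and projective over $\mathbb{C}$.
\begin{itemize}
\item $D^b(X)$ is the bounded derived category of coherent sheaves, and
$\mathcal{H}^i(E)$ are the cohomology sheaves of $E \in D^b(X)$.
\item $\ch^\beta:=e^{-\beta H}\ch$, for the polarization $H$ and
$\beta \in \mathbb{R}$.
\item $\hom$ and $\ext^i$ are the dimensions of $\Hom$ and $\Ext^i$.
\item A line bundle, its first Chern class and their pull backs to a
product are denoted by the same letter.
\item On an Abelian variety, $t_a$ is the translation by $a$ and
$\underline{m}$ is the multiplication by $m$.
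\end{itemize}
\end{NaC}

\section{Preliminaries}
\label{prel}

\subsection{Tilt-stability and the BG type inequality}
Let $X$ be a threefold with an ample divisor $H$, and let $\alpha>0$,
$\beta \in \mathbb{R}$. The slope of a sheaf is
$\mu:=H^2.\ch_1/H^3.\ch_0$, where division by zero gives $+\infty$.
Let $\mathcal{T}_\beta$ (resp.\ $\mathcal{F}_\beta$) be the extension
closure of the $\mu$-semistable sheaves with $\mu>\beta$
(resp.\ $\mu \leq \beta$). The objects $E$ with
$\mathcal{H}^0(E) \in \mathcal{T}_\beta$,
$\mathcal{H}^{-1}(E) \in \mathcal{F}_\beta$ and no other cohomology sheaves
form the heart $\Coh^\beta(X)$ of a bounded t-structure. On this heart
$H^2.\ch_1^\beta \geq 0$, and we put
\[
\nu_{\alpha, \beta}:=
\frac{H.\ch_2^\beta-\frac{1}{2}\alpha^2 H^3.\ch_0}{H^2.\ch_1^\beta}
\in (-\infty, +\infty].
\]
A non-zero object $E$ is $\nu_{\alpha, \beta}$-{\it semistable} if it lies
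in $\Coh^\beta(X)$ and
$\nu_{\alpha, \beta}(G) \leq \nu_{\alpha, \beta}(E/G)$ for all subobjects
$0 \neq G \subsetneq E$. The discriminant
\[
\overline{\Delta}:=(H^2.\ch_1^\beta)^2-2(H^3.\ch_0)(H.\ch_2^\beta)
\]
is independent of $\beta$ and takes integer values.

The next theorem lists everything that we quote about tilt-stability.
It holds on every threefold and does not involve $\ch_3$.

\begin{thm}[{\cite[Lemma 3.2.4, Corollary 7.3.2]{bmt14},
\cite[Theorem 3.5, Corollary 3.10, Appendix B]{bms16}}]
\label{basic}
\leavevmode
\begin{enumerate}
\item Every object of $\Coh^\beta(X)$ has a unique Harder-Narasimhan (HN)
filtration with respect to $\nu_{\alpha, \beta}$. A direct sum of
semistable objects of equal slope is semistable. If $E, E'$ are semistable
and $\nu_{\alpha, \beta}(E)>\nu_{\alpha, \beta}(E')$, then $\Hom(E, E')=0$.
\item Semistable objects satisfy $\overline{\Delta} \geq 0$.
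\item Let $E \in D^b(X)$, and consider a path in the region
$\{(\alpha, \beta) : \alpha>0,\ H^2.\ch_1^\beta(E)>0\}$. Suppose that $E$
is semistable at some points of the path but not at all of them. Then, at
some point of the path, $E$ is an extension of two semistable objects
$E_1, E_2$ which have the same slope as $E$ and satisfy
$\overline{\Delta}(E_i)<\overline{\Delta}(E)$.
\end{enumerate}
\end{thm}

\begin{conj}[\cite{bmt14}]
\label{bg conj}
Every $\nu_{\alpha, \beta}$-semistable object $E$ with
$\nu_{\alpha, \beta}(E)=0$ satisfies
\[
\ch_3^\beta(E) \leq \frac{\alpha^2}{6} H^2.\ch_1^\beta(E).
\]
\end{conj}

We can now state the main theorem.

\begin{thm}[\cite{kos18}]
\label{main thm}
Conjecture \ref{bg conj} is true on each threefold of
Theorem \ref{intro thm}, for all ample divisors $H$, all $\alpha>0$ and all
$\beta \in \mathbb{R}$.
\end{thm}

\subsection{Reduction Theorem}
We use the following variant of the $\bar{\beta}$-stability of \cite{bms16}.

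\begin{defin}
An object $E \in D^b(X)$ is {\it boundary semistable at} $b \in \mathbb{R}$
if there are points $(\alpha, \beta)$ with $\alpha>0$, arbitrarily close to
$(0, b)$, at which $E$ is $\nu_{\alpha, \beta}$-semistable with
$\nu_{\alpha, \beta}(E)=0$.
\end{defin}

\begin{thm}[{cf.\ \cite[Theorem 5.4]{bms16}}]
\label{reduction}
Suppose that $\ch_3^b(E) \leq 0$ for every $b \in \mathbb{R}$ and every $E$
which is boundary semistable at $b$. Then Conjecture \ref{bg conj} is true
on $(X, H)$ for all $\alpha, \beta$.
\end{thm}

\begin{proof}
Let $E$ be semistable of slope zero at $(\alpha_0, \beta_0)$. We argue by
induction on $\overline{\Delta}=\overline{\Delta}(E) \in \mathbb{Z}_{\geq 0}$.
Put $r=H^3.\ch_0(E)$, $c=H^2.\ch_1^\beta(E)$ and $d=H.\ch_2^\beta(E)$.
Since $\overline{\Delta}=c^2-2rd$, the equations
\[
c=\sqrt{\overline{\Delta}+\alpha^2r^2}, \qquad d=\tfrac{1}{2}\alpha^2 r
\]
hold at $(\alpha_0, \beta_0)$. They continue to hold along a continuous path
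$\beta=\beta(\alpha)$, $0 \leq \alpha \leq \alpha_0$: solve the first
equation for $\beta$ if $r \neq 0$, and keep $\beta=\beta_0$ if $r=0$.
On the part $\alpha>0$ of this path we have $c>0$,
$\nu_{\alpha, \beta}(E)=0$, $c'=\alpha r^2/c$ and $\beta'=-\alpha r/c$.
Hence $q(\alpha):=\ch_3^\beta(E)-\frac{\alpha^2}{6}c$ satisfies
\[
q'=-d\,\beta'-\frac{\alpha}{3}c-\frac{\alpha^2}{6}c'
=-\frac{\alpha\overline{\Delta}}{3c} \leq 0.
\]
To prove $q(\alpha_0) \leq 0$, it is therefore enough to find one point of
the path where $q \leq 0$. If $E$ is semistable for all
$0<\alpha \leq \alpha_0$, then it is boundary semistable at $\beta(0)$, and
$q(0) \leq 0$ by assumption. Otherwise take the point given by
Theorem \ref{basic} (3). There $E_1$ and $E_2$ satisfy
Conjecture \ref{bg conj} by induction, and the sum of their inequalities is
$q \leq 0$.
\end{proof}

\section{Preparation for the Main Theorem}
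\label{prep}

From now on $X=Y \times Z$, where $(Y, Z)$ is $(\mathbb{P}^1, S)$,
$(\mathbb{P}^2, C)$ or $(\mathbb{P}^1 \times \mathbb{P}^1, C)$, and
$g:=\dim Z$. As $\Pic(X)=\Pic(Y) \oplus \Pic(Z)$, we have $H=h+f$ with $h$
ample on $Y$ and $f$ ample on $Z$.

The first lemma concerns only $Y$.

\begin{lem}
\label{weights}
For every $B \in \NS(Y)_{\mathbb{R}}$ there are finitely many line bundles
$L_i$ on $Y$ and real numbers $w_i>0$ such that $L_i-B$ is ample,
$L_i+K_Y-B$ is anti-ample, and
\[
e^{-B}=\sum_i w_i\, e^{-L_i}\td(Y) \quad \text{in } H^*(Y, \mathbb{R}).
\]
\end{lem}

\begin{proof}
Let $Y=\mathbb{P}^n$, $n=1, 2$, with hyperplane class $\eta$. After
twisting by a line bundle we may assume $B=t\eta$ with $0 \leq t<1$. Take
$L_i=i\eta$ for $1 \leq i \leq n+1$. We have $\td(\mathbb{P}^1)=1+\eta$ and
$\td(\mathbb{P}^2)=1+\frac{3}{2}\eta+\eta^2$. So the classes
$e^{-L_i}\td(Y)$ are, in order, the terms in square brackets in the
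following identities on $\mathbb{P}^1$ and $\mathbb{P}^2$:
\begin{align}
e^{-t\eta}&=(1-t)\,[1]+t\,[1-\eta], \label{p1} \\
e^{-t\eta}&=\tfrac{(1-t)^2}{2}\left[1+\tfrac{1}{2}\eta\right]
+\left(\tfrac{1}{2}+t-t^2\right)\left[1-\tfrac{1}{2}\eta\right]
+\tfrac{t^2}{2}\left[1-\tfrac{3}{2}\eta+\eta^2\right]. \label{p2}
\end{align}
If $t=0$, the last term vanishes and we discard it. All remaining terms have
positive weight and satisfy $0<i-t<n+1$, which is the required condition on
$L_i$. For $Y=\mathbb{P}^1 \times \mathbb{P}^1$, multiply the identities
for the two factors.
\end{proof}

On $Z$ we use the vector bundles
\[
V_{m, k}:=\underline{m}_*\mathcal{O}_Z(kf)
\qquad (m \in \mathbb{Z}_{>0},\ k \in \mathbb{Z}).
\]
The map $\underline{m}$ is an \'etale Galois cover whose group $Z[m]$ has
order $m^{2g}$, and $\underline{m}^*$ acts on $H^{2i}(Z, \mathbb{Q})$ as
$m^{2i}$. Therefore
\begin{equation}
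\label{V}
V_{m, k}^\vee \cong V_{m, -k}, \qquad
\underline{m}^*V_{m, k} \cong \bigoplus_{z \in Z[m]} t_z^*\mathcal{O}_Z(kf),
\qquad
\ch(V_{m, k})=m^{2g}e^{kf/m^2}.
\end{equation}

The second lemma provides the semistable objects with which $E$ will be
compared. Its proof uses two classical facts about sheaves.
\begin{itemize}
\item[(a)] A vector bundle $N$ on an Abelian variety $A$ with
$t_a^*N \cong N$ for all $a \in A$ is an iterated extension of line bundles
in $\Pic^0(A)$ (Matsushima, Morimoto; see \cite[Theorem 4.17]{muk78}).
\item[(b)] If $\pi$ is a finite surjective morphism of smooth projective
varieties, then a torsion free sheaf is $\mu$-semistable for $H$ if and only
if its pull back is $\mu$-semistable for $\pi^*H$
(\cite[Lemma 3.2.2]{hl10}).
\end{itemize}

\begin{lem}
\label{semistable}
Let $L$ be a line bundle on $Y$ and $W=L \boxtimes V_{m, k}$. Suppose that
$\mu(W) \neq \beta$, and put $s=0$ if $\mu(W)>\beta$ and $s=1$ if
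$\mu(W)<\beta$. Then $W[s]$ is $\nu_{\alpha, \beta}$-semistable for all
$\alpha>0$.
\end{lem}

\begin{proof}
We first prove the same statement for a line bundle $M$ on a polarized
Abelian threefold $A$. Let $G \subset M[s]$ be the first step of the HN
filtration. For $a \in A$, the functor
$M \otimes t_a^*(M^{-1} \otimes -)$ preserves $\Coh(A)$ and Chern
characters, hence also $\Coh^\beta(A)$ and $\nu_{\alpha, \beta}$. It fixes
$M[s]$, so it fixes $G$ up to isomorphism. Thus the sheaves
$M^{-1} \otimes \mathcal{H}^i(G)$ are translation invariant, and in
particular locally free. By (a), each $\mathcal{H}^i(G)$ is an iterated
extension of line bundles numerically equivalent to $M$. It therefore lies
in whichever of $\mathcal{T}_\beta$, $\mathcal{F}_\beta$ contains $M$, and
so vanishes for $i \neq -s$. Hence $\ch(G)$ is a positive multiple of
$\ch(M[s])$. So $G$ and $M[s]$ have the same finite slope, which forces
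$G=M[s]$.

Now choose a finite surjective morphism $\rho \colon A' \to Y$ from an
Abelian variety. Such a morphism exists since every projective variety of
dimension $n$ is a finite cover of $\mathbb{P}^n$; for
$\mathbb{P}^1 \times \mathbb{P}^1$ take a product of two covers. Consider
the finite flat morphism
\[
\pi:=\rho \times \underline{m} \colon A:=A' \times Z \to X,
\]
and polarize $A$ by $\pi^*H$. Then $\pi^*$ preserves $\mu$ and
$\nu_{\alpha, \beta}$. By (\ref{V}), $\pi^*W$ is a direct sum of
numerically equivalent line bundles, so $\pi^*W[s]$ is
$\nu_{\alpha, \beta}$-semistable by the first paragraph. By (b), we have
$W[s] \in \Coh^\beta(X)$, and $\pi^*$ restricts to an exact functor
$\Coh^\beta(X) \to \Coh^\beta(A)$. This functor kills no non-zero object.
A sequence destabilizing $W[s]$ would thus pull back to one destabilizing
$\pi^*W[s]$, which is impossible.
\end{proof}

The third lemma says that a small change of $k$ has little effect. It does
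not involve stability.

\begin{lem}
\label{approx}
Fix $E \in D^b(X)$ and a line bundle $L$ on $Y$. Let $k=k(m)$ be integers
with $|k|=O(m^2)$ as $m \to \infty$. Then
\[
\hom(L \boxtimes V_{m, k}, E) \leq
\hom(L \boxtimes V_{m, k+3}, E)+O(m^{2g-2}).
\]
\end{lem}

\begin{proof}
Let $p \colon X \to Z$ be the projection. Represent
$\mathbf{R}p_*(L^{-1} \otimes E)$ by a bounded above complex $P^\bullet$
whose terms are finite direct sums of line bundles, and put
$Q^\bullet:=\underline{m}^*P^\bullet \otimes \mathcal{O}_Z(-kf)$.
Since $3f$ is very ample, we can fix a smooth divisor $D \in |3f|$.
By (\ref{V}) and the projection formula, the two Hom groups in the statement
are the hypercohomology groups $\mathbb{H}^0(Z, Q^\bullet)$ and
$\mathbb{H}^0(Z, Q^\bullet(-D))$. The exact sequence
$0 \to Q^\bullet(-D) \to Q^\bullet \to Q^\bullet|_D \to 0$ shows that the
dimension of the first exceeds that of the second by at most
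\[
\dim \mathbb{H}^0(D, Q^\bullet|_D) \leq h^0(D, Q^0|_D)+h^1(D, Q^{-1}|_D).
\]
Here we used the hypercohomology spectral sequence and $\dim D \leq 1$.

The sheaves $Q^0|_D$ and $Q^{-1}|_D$ are direct sums of the line bundles
$(\underline{m}^*N)(-kf)|_D$, where $N$ runs through a finite list
independent of $m$. If $g=1$, then $D$ is a finite set and the bound is
constant. If $g=2$, then $D$ is a curve and these line bundles have degree
$m^2N.D-kf.D=O(m^2)$. A line bundle of degree $e$ on $D$ has
$h^0, h^1 \leq |e|+\operatorname{genus}(D)+1$, so the bound is $O(m^2)$.
\end{proof}

\section{Proof of the Main Theorem}
\label{pf}

Throughout this section, $b$ is any real number and $E$ is boundary
semistable at $b$. By Theorem \ref{reduction}, we have to show that
$\ch_3^b(E) \leq 0$.

\begin{lem}
\label{vanishing}
Let $L$ be a line bundle on $Y$. Put $W=L \boxtimes V_{m, k}$ and
$\delta=L+\frac{k}{m^2}f$.
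\begin{enumerate}
\item If $\delta-bH$ is ample, then $\Hom(W, E)=0$.
\item If $\delta-bH$ is anti-ample, then $\Hom(E, W[1])=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{V}) we have $\ch(W)=m^{2g}e^\delta$, so the value of
$\nu_{\alpha, \beta}$ on $W$ or $W[1]$ is
\[
\frac{H.(\delta-\beta H)^2-\alpha^2H^3}{2H^2.(\delta-\beta H)}.
\]
In a neighborhood of $(0, b)$ the numerator is positive, while the
denominator is positive in case (1) and negative in case (2). Choose a point
of this neighborhood at which $E$ is semistable of slope zero. At this
point, Lemma \ref{semistable} shows that $W$ is semistable of positive slope
in case (1), and that $W[1]$ is semistable of negative slope in case (2).
Now apply Theorem \ref{basic} (1).
\end{proof}

\begin{prop}
\label{one bundle}
Let $L$ be a line bundle on $Y$ such that $L-bh$ is ample and $L+K_Y-bh$ is
anti-ample. Then
\[
\int_X \ch(E)\, e^{-L-bf}\td(Y) \leq 0.
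\]
\end{prop}

\begin{proof}
For $m \geq 1$ put $k=\lfloor m^2b \rfloor-1$, so that
\[
\frac{k}{m^2}<b<\frac{k+3}{m^2},
\]
and let $W=L \boxtimes V_{m, k}$. Lemma \ref{vanishing} (1) gives
$\hom(L \boxtimes V_{m, k+3}, E)=0$. Hence $\hom(W, E)=O(m^{2g-2})$ by
Lemma \ref{approx}. Since $K_X=K_Y$, Serre duality and
Lemma \ref{vanishing} (2) give
\[
\ext^2(W, E)=\hom\left(E, \left(L(K_Y) \boxtimes V_{m, k}\right)[1]\right)=0.
\]
As $E$ has cohomology sheaves only in degrees $-1$ and $0$, the groups
$\Ext^i(W, E)$ vanish unless $-1 \leq i \leq 3$. Using Riemann-Roch,
(\ref{V}) and $\td(X)=\td(Y)$, we obtain
\[
m^{2g}\int_X \ch(E)\, e^{-L-kf/m^2}\td(Y)=\chi(W, E)
\leq \hom(W, E)=O(m^{2g-2}).
\]
Divide by $m^{2g}$ and let $m \to \infty$. Since $k/m^2 \to b$, the
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Take $L_i$ and $w_i$ from Lemma \ref{weights} with $B=bh$. By
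Proposition \ref{one bundle},
\[
\ch_3^b(E)=\int_X \ch(E)\, e^{-bh-bf}
=\sum_i w_i \int_X \ch(E)\, e^{-L_i-bf}\td(Y) \leq 0.
\]
Theorem \ref{reduction} completes the proof.
\end{proof}

\end{document}
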